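\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\s}{\mathcal S}
\newcommand{\Hi}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\TM}{\Theta_M}
\newcommand{\Fsd}{F_{\sigma\delta}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The $L^2$ topology on the manifold of metrics]{The $L^2$ topology on the manifold of Riemannian metrics: exact estimates and homeomorphism type}
\author{Claude}
\date{Autonomous unpublished manuscript}

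\begin{document}

\begin{abstract}
Clarke proved that the distance function of the $L^2$ metric on the manifold of Riemannian metrics induces the same topology as an $L^1$-type metric $\TM$. We find all relations among these two distances and the volumes of the endpoints, and we do the same with any exponent $1<q<\infty$ in place of $2$. We then identify the common topology: the completion is homeomorphic to the Hilbert space of $L^2$ tensor fields by a map that takes the smooth metrics onto the smooth tensor fields. Finally, the completion embeds in Hilbert space with distortion at most $\sqrt5$, and different exponents give completions that are not uniformly homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, closed manifold of dimension $n\ge1$. Write $\s$ for the space of smooth symmetric $(0,2)$-tensor fields on $M$, and $\M\subset\s$ for the manifold of Riemannian metrics. For $1\le p<\infty$, the norms
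\[
 \|h\|_{\tilde g,p}:=\Big(\int_M|h|_{\tilde g}^p\,d\mu_{\tilde g}\Big)^{1/p},\qquad \tilde g\in\M,\quad h\in T_{\tilde g}\M=\s,
\]
define a distance function $d_p$ on $\M$. The case $p=2$ is Ebin's $L^2$ metric \cite{Ebin}, and we put $d:=d_2$. Its completion $\Mb$ consists of the measurable semimetrics of finite volume, with all degenerate values identified \cite{Cl-comp}.

The main theorem of \cite{Cl-top} (Theorem 4.13 there) states that $d$ induces the same topology on $\Mb$ as a complete metric $\TM$, which is obtained by integrating a pointwise distance over $M$. In one direction the proof rests on an inequality. In the other it is qualitative, and the lack of a reverse estimate is pointed out in \cite[\S3.1]{Cl-top}.

We will see that $\TM=d_1$, and that $\Mb$ is the completion of $(\M,d_p)$ for every $p$. Our first result replaces the equivalence of topologies by an exact description of the values these distances can take. For $g_0,g_1\in\Mb$ and $1<q<\infty$, put $V_i:=\Vol(M,g_i)$ and
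\begin{equation}\label{eq:notation}
 S:=V_0+V_1,\quad \Delta:=|V_0-V_1|,\quad T:=\frac{\sqrt n}{2}\TM(g_0,g_1),\quad R:=\frac{\sqrt n}{2q}d_q(g_0,g_1).
\end{equation}

\begin{theorem*}[Theorem \ref{thm:exact}]
We have $\Delta\le T\le S$. If $\omega\in[0,\pi]$ is chosen so that $T=|V_0-V_1e^{i\omega}|$, then
\begin{align}
 R&\le\Big(\frac{T+\Delta}{2}\Big)^{1/q}+\Big(\frac{T-\Delta}{2}\Big)^{1/q},\label{eq:upper}\\
 R&\ge\begin{cases}\big(\frac{S+T}{2}\big)^{1/q}-\big(\frac{S-T}{2}\big)^{1/q},&q\le2,\\[4pt]
 \big|V_0^{1/q}-V_1^{1/q}e^{i\omega/q}\big|,&q\ge2.\end{cases}\label{eq:lower}
\end{align}
If $n\ge2$, every quadruple $(V_0,V_1,T,R)$ of nonnegative numbers satisfying these inequalities comes from some $g_0,g_1\in\Mb$.
\end{theorem*}

For the $L^2$ metric, the bounds read $S-\sqrt{S^2-T^2}\le R^2\le T+\sqrt{T^2-\Delta^2}$. In particular,
\begin{equation}\label{eq:simple}
 \frac{\sqrt n}{16}\,d(g_0,g_1)^2\le\TM(g_0,g_1)\le\sqrt{\frac{V_0+V_1}{2}}\;d(g_0,g_1).
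\end{equation}
The left-hand inequality is the missing estimate. It involves no bound on the volumes, and both constants are optimal for $n\ge2$. Theorem \ref{thm:pq} extends \eqref{eq:simple}, with optimal constants, to any two exponents.

Our second result says what the common topology is. The exponential mapping provides no chart for it, since its image contains no $d$-ball \cite[\S2.1]{Cl-top}. Nevertheless, $(\M,d)$ is homeomorphic to its own tangent space with the $L^2$ norm.

\begin{theorem*}[Theorem \ref{thm:type}]
There is a homeomorphism from $(\Mb,d)$ onto $L^2(S^2T^*M)$ that maps $\M$ onto $\s$. The pair $(\Mb,\M)$ is homeomorphic to $(L^2(S^1),C^\infty(S^1))$, whatever the manifold $M$ and its dimension.
\end{theorem*}

By contrast, the isometry class of $(\M,d)$ determines $M$ up to diffeomorphism \cite{Lenze}. We also show that the homeomorphism of \cite{Cl-top} cannot be improved by using a map other than the identity: $(\Mb,d)$ and $(\Mb,\TM)$ are not uniformly homeomorphic (Theorem \ref{thm:nonuniform}). The proof uses an embedding of $(\Mb,d)$ in Hilbert space with distortion at most $\sqrt5$ (Theorem \ref{thm:embed}).

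Several advances since \cite{Cl-top} underlie this work. Clarke \cite{Cl-cat} expressed $d$ as the $L^2$ norm of an explicit pointwise distance and proved that $\Mb$ is CAT(0). Shorter arguments were found by Cavallucci \cite{Cav} and Cavallucci--Su \cite{CS}, and the pointwise space is described as a Euclidean cone in \cite{Cav,Lenze}. Section \ref{sec:prelim} adapts these results to general $p$. The question about the moduli space raised in \cite{Cl-top} has been settled by Mio \cite{Mio}, who showed that the distance between diffeomorphism orbits depends only on their volumes.

On a conformal class, $d_p$ is essentially the $L^p$ Fisher--Rao distance of \cite{BLLM}, and our estimates are relatives of the classical ones for the Mazur map and the Hellinger distance. For K\"ahler potentials, $L^p$ Finsler metrics were introduced by Darvas \cite{Darvas}. The homeomorphism theorem uses the theory of absorbing sets \cite{BM,DMM}, which Cauty \cite{Cauty} and Koshino \cite{Koshino} applied to continuous functions inside Lebesgue spaces.

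Here is the plan of the paper. Section \ref{sec:prelim} computes $d_p$ and its completion. Section \ref{sec:compare} proves the estimates. In Section \ref{sec:topology} we give a convergence criterion valid for every limit in $\Mb$, and use it to find the homeomorphism type. Section \ref{sec:uniform} treats the uniform structure and ends with a question that we leave open.

\section{The manifold of metrics and its $L^p$ distances}\label{sec:prelim}

\subsection{The pointwise distance}

\begin{convention}
Throughout, $g\in\M$ is a reference metric whose volume measure $\mu$ has total mass one. We write $\M_x$ for the positive definite symmetric $(0,2)$-tensors at $x$, and $\chi(E)$ for the indicator function of a set $E$. For $a\in\M_x$ and a symmetric tensor $b$ at $x$, put
\[
 v(a):=\sqrt{\det(g(x)^{-1}a)},\qquad \hat a:=v(a)^{-2/n}a,\qquad |b|_a^2:=\tr(a^{-1}ba^{-1}b).
\]
Thus $\mu_{\tilde g}=v(\tilde g)\mu$. We also set $v(0):=0$.
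\end{convention}

Let $\delta_p$ be the distance function of the Riemannian metric $v(a)^{2/p}|b|_a^2$ on $\M_x$. By definition \cite[\S3.1]{Cl-top}, $\TM(g_0,g_1)=\int_M\delta_1(g_0,g_1)\,d\mu$. All distances below will be expressed through the function
\[
 \rho_p(v_0,v_1,\alpha):=\big|v_0^{1/p}-v_1^{1/p}e^{i\min(\alpha/p,\pi)}\big|,\qquad v_0,v_1,\alpha\ge0.
\]
It is nondecreasing in $\alpha$, and
\begin{equation}\label{eq:trivial}
 |v_0^{1/p}-v_1^{1/p}|\le\rho_p(v_0,v_1,\alpha)\le v_0^{1/p}+v_1^{1/p}.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $X$ be a connected, possibly weak, Riemannian manifold. Give a path $(v,\xi)$ in $(0,\infty)\times X$ the squared speed
\begin{equation}\label{eq:warped}
 v^{2/p}\Big(\frac4n\Big(\frac{v'}{v}\Big)^2+|\xi'|^2\Big).
\end{equation}
Then the distance from $(v_0,\xi_0)$ to $(v_1,\xi_1)$ is $\frac{2p}{\sqrt n}\rho_p(v_0,v_1,\alpha)$, where $\alpha=\frac{\sqrt n}{2}\dist_X(\xi_0,\xi_1)$.
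\end{lemma}

\begin{proof}
With $r=v^{1/p}$, the expression \eqref{eq:warped} becomes $\frac{4p^2}{n}\big(r'^2+r^2\frac{n}{4p^2}|\xi'|^2\big)$. Up to the factor $4p^2/n$, this is the Euclidean cone over $X$ with its distances multiplied by $\sqrt n/(2p)$. The claim is the usual distance formula for a cone, obtained by developing paths into the plane \cite[\S3.6]{BBI}.
\end{proof}

For a path in $\M_x$ we have $a^{-1}a'=\frac2n\frac{v'}{v}I+\hat a^{-1}\hat a'$, and the last term is traceless. So the squared speed has the form \eqref{eq:warped}, with $X=\{v=1\}$ the symmetric space $SL(n,\R)/SO(n)$. Let $e^{\nu_1},\dots,e^{\nu_n}$ be the eigenvalues of $\hat a_0^{-1}\hat a_1$. The distance from $\hat a_0$ to $\hat a_1$ in $X$ is $(\sum\nu_j^2)^{1/2}$ \cite[Ch.~II.10]{BH}, and hence
\begin{equation}\label{eq:delta}
 \delta_p(a_0,a_1)=\frac{2p}{\sqrt n}\,\rho_p\big(v(a_0),v(a_1),\alpha\big),\qquad \alpha^2=\frac n4\sum_j\nu_j^2.
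\end{equation}
If $n\ge2$, then $\alpha$ takes every value in $[0,\infty)$.

The completion of $(\M_x,\delta_p)$ is obtained by adding the vertex of the cone. We write it as $\Mb_x:=\M_x\cup\{0\}$. Formula \eqref{eq:delta} remains true at the vertex, with $\alpha$ arbitrary. The topology of $\Mb_x$ does not depend on $p$: it is the usual one on $\M_x$, and $a_k\to0$ means $v(a_k)\to0$. Any two points are joined by a $\delta_p$-geodesic, which develops onto a straight segment. Thus, along a geodesic of constant speed, $v^{1/p}$ is the modulus of a complex-valued affine function.

\subsection{The completion}

Let $\Mb$ be the set of measurable tensor fields $\tilde g$ with $\tilde g(x)\in\Mb_x$ and $\int_Mv(\tilde g)\,d\mu<\infty$, modulo equality almost everywhere. This is the space described in the introduction, with every degenerate value represented by $0$. For $p=2$, the next result is due to Clarke \cite{Cl-comp,Cl-cat}; see also \cite{Cav,CS}.

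\begin{proposition}\label{prop:formula}
For $1\le p<\infty$, the completion of $(\M,d_p)$ is $\Mb$, with
\begin{equation}\label{eq:formula}
 d_p(g_0,g_1)=\Big(\int_M\delta_p(g_0(x),g_1(x))^p\,d\mu\Big)^{1/p}.
\end{equation}
In particular, $d_1=\TM$, and $d_p(0,\tilde g)=\frac{2p}{\sqrt n}\Vol(M,\tilde g)^{1/p}$.
\end{proposition}

\begin{proof}
Call the right-hand side $\Omega_p$, and first let $g_0,g_1\in\M$. The speed of a path in $\M$ is the $L^p(\mu)$ norm of its pointwise $\delta_p$-speed. So Minkowski's integral inequality gives $d_p\ge\Omega_p$.

Conversely, fix $\epsilon>0$. For $y\in M$, join $g_0(y)$ to $g_1(y)$ by a smooth path on $[0,1]$ in $\M_y$ whose speed is always less than $\delta_p(g_0(y),g_1(y))+\epsilon$. Extend it to a smooth path in $\M$ from $g_0$ to $g_1$, by modifying the linear path near $y$. The pointwise speed stays below $\delta_p(g_0(x),g_1(x))+\epsilon$ for $x$ in a neighborhood of $y$. Finitely many such neighborhoods $U_j$, with paths $g^j_t$, cover $M$.

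Given $\eta>0$, choose disjoint compact sets $K_j\subset U_j$ with $\mu(M\setminus\bigcup K_j)<\eta$. Take a smooth partition of unity with $\phi_j=1$ on $K_j$, and put $g_t:=\sum\phi_jg^j_t$. By compactness, the pointwise speed of $g_t$ has a bound $C$ that is independent of the $\phi_j$. Hence
\[
 d_p(g_0,g_1)^p\le\int_M(\delta_p(g_0,g_1)+\epsilon)^p\,d\mu+C^p\eta.
\]
Letting $\eta\to0$ and then $\epsilon\to0$ gives $d_p=\Omega_p$ on $\M$.

The space $(\Mb,\Omega_p)$ is complete, because a rapidly Cauchy sequence converges almost everywhere in the complete spaces $\Mb_x$, and Fatou's lemma applies. It remains to see that $\M$ is dense. Given $\tilde g\in\Mb$, replace it by $k^{-1}g$ wherever the bounds $k^{-1}g\le\tilde g\le kg$ fail. The resulting fields converge to $\tilde g$ by \eqref{eq:trivial} and dominated convergence. A measurable field obeying these bounds is an almost everywhere limit of smooth metrics obeying them, as one sees by mollifying in local $g$-orthonormal frames. Dominated convergence applies again.
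\end{proof}

\section{Comparison of the distances}\label{sec:compare}

\subsection{Estimates for any two exponents}

The metrics $\delta_p$ and $\delta_q$ are conformal to each other, so we can compare them by measuring a geodesic of one with the other. We abbreviate $v_i:=v(a_i)$ and $\rho_p:=\rho_p(v_0,v_1,\alpha)$.

\begin{lemma}\label{lem:pointwise}
Let $a_0,a_1\in\Mb_x$ and $1\le p<q<\infty$. Put $w:=v_0^{1/p}-v_1^{1/p}$. Then
\begin{align}
 \rho_q&\le\Big(\frac{\rho_p+w}{2}\Big)^{p/q}+\Big(\frac{\rho_p-w}{2}\Big)^{p/q},\label{eq:pt1}\\
 \delta_p(a_0,a_1)&\le\Big(\frac{v_0+v_1}{2}\Big)^{1/p-1/q}\delta_q(a_0,a_1).\label{eq:pt2}
\end{align}
\end{lemma}

\begin{proof}
Put $\gamma:=p/q$ and $\ell:=\rho_p$. Join $a_0$ to $a_1$ by a geodesic $c(s)$, $0\le s\le\ell$, of unit speed for $\frac{\sqrt n}{2p}\delta_p$. The function $r(s):=v(c(s))^{1/p}$ is $1$-Lipschitz. Let $s_0:=(\ell+w)/2$. By \eqref{eq:trivial}, we have $s_0\in[0,\ell]$, $r(0)\ge s_0$ and $r(\ell)\ge\ell-s_0$. It follows that $r(s)\ge|s-s_0|$. Away from the vertex, the speed of $c$ for $\frac{\sqrt n}{2q}\delta_q$ is $\gamma r^{\gamma-1}$. Therefore
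\[
 \rho_q\le\int_0^\ell\gamma|s-s_0|^{\gamma-1}\,ds=s_0^\gamma+(\ell-s_0)^\gamma,
\]
which is \eqref{eq:pt1}.

Next take a $\delta_q$-geodesic of constant speed on $[0,1]$. Along it $v^{1/q}$ is convex, hence so is $v$, and $\int_0^1v\,dt\le(v_0+v_1)/2$. Its $\delta_p$-length is $\delta_q(a_0,a_1)\int_0^1v^{1/p-1/q}\,dt$. Since $0<1/p-1/q<1$, Jensen's inequality gives \eqref{eq:pt2}.
\end{proof}

\begin{theorem}\label{thm:pq}
Let $1\le p<q<\infty$, and let $g_0,g_1\in\Mb$ have volumes $V_0,V_1$. Then
\[
 \Big(\frac{\sqrt n}{4q}d_q(g_0,g_1)\Big)^q\le\Big(\frac{\sqrt n}{4p}d_p(g_0,g_1)\Big)^p,\qquad
 d_p(g_0,g_1)\le\Big(\frac{V_0+V_1}{2}\Big)^{\frac1p-\frac1q}d_q(g_0,g_1).
\]
If $n\ge2$, both constants are optimal, already on $\M$. In every dimension, the metrics $d_p$ have the same bounded sets, Cauchy sequences and topology.
\end{theorem}

\begin{proof}
By concavity, \eqref{eq:pt1} implies $(\rho_q/2)^q\le(\rho_p/2)^p$. Integrating gives the first inequality. The second follows from \eqref{eq:pt2} and H\"older's inequality. Boundedness in any $d_p$ means bounded volume, so the last assertion follows too.

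Suppose that $\mu_{g_0}=\mu_{g_1}$, that $\alpha\ge q\pi$ on a set $E$, and that $g_0=g_1$ elsewhere. Then both sides of the first inequality equal $\Vol(E,g_0)$. For $g_1=\lambda g_0$, the ratio of the two sides of the second inequality tends to one as $\lambda\to1$. Optimality on $\M$ follows by density.
\end{proof}

\subsection{The exact range}

When one exponent is $1$, much more can be said. The lower bound changes its form at $q=2$. Below this value the extremal pairs are conformal to each other, and above it they have constant volume ratio and constant angle $\alpha$.

\begin{theorem}\label{thm:exact}
In the notation \eqref{eq:notation}, we have $\Delta\le T\le S$, and \eqref{eq:upper} and \eqref{eq:lower} hold. If $n\ge2$, these inequalities describe exactly the set of quadruples $(V_0,V_1,T,R)$ attained on $\Mb\times\Mb$. The quadruples attained on $\M\times\M$ are dense in this set.
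\end{theorem}

\begin{proof}
Write $v_i=v(g_i)$ and $\gamma=1/q$. By Proposition \ref{prop:formula}, $T=\int_M\rho_1\,d\mu$ and $R=\|\rho_q\|_{L^q(\mu)}$. Integrating \eqref{eq:trivial} gives $\Delta\le T\le S$. Taking $L^q$ norms in \eqref{eq:pt1}, with $p=1$, gives \eqref{eq:upper}.

\smallskip
\emph{The lower bound for $q\le2$.} Put $s=v_0+v_1$ and $t=\rho_1$. We claim that pointwise
\begin{equation}\label{eq:pt3}
 \Big(\frac{s+t}{2}\Big)^\gamma\le\rho_q+\Big(\frac{s-t}{2}\Big)^\gamma.
\end{equation}
Taking $L^q$ norms will then give \eqref{eq:lower}.

Increasing $\alpha$ beyond $\pi$ does not change $t$ and does not decrease $\rho_q$. By symmetry and continuity, we may therefore assume that $v_0=me^x$, $v_1=me^{-x}$ and $\alpha=2y$, where $m,x>0$ and $0<y<\pi/2$. Then
\[
 s=2m\cosh x,\qquad \sqrt{s^2-t^2}=2m\cos y,\qquad \rho_q^2=2m^{2\gamma}(\cosh2\gamma x-\cos2\gamma y).
\]
Decrease $y$ to $0$, keeping $s$ and $t$ fixed. Along the way, $dm/dy=m\tan y$ and $dx/dy=-\tan y\coth x$, so $x$ stays positive. With $\kappa:=2\gamma-1\in[0,1]$, differentiation gives
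\[
 \frac{d}{dy}\rho_q^2=4\gamma m^{2\gamma}\tan y\,\Big(\frac{\sin\kappa y}{\sin y}-\frac{\sinh\kappa x}{\sinh x}\Big).
\]
The first quotient is at least $\kappa$ and the second is at most $\kappa$. Hence $\rho_q$ is smallest at $y=0$. There $v_0=(s+t)/2$ and $v_1=(s-t)/2$, and \eqref{eq:pt3} is an equality. This proves the claim.

\smallskip
\emph{The lower bound for $q\ge2$.} If $V_0V_1=0$, both sides equal $S^\gamma$. Otherwise $\omega$ depends continuously on $(V_0,V_1,T)$, so by density we may assume $g_0,g_1\in\M$.

We compare with the conformal deformations of the $L^2$ metric by powers of the volume, which were studied in \cite{CR}. Write a path in $\M$ as $g_t=V^{2/n}\bar g_t$, where $\bar g_t$ has unit volume. Since $\int_M\tr_{\bar g_t}(\bar g_t')\,d\mu_{\bar g_t}=0$, we have
\[
 N_p^2:=V^{2/p-1}\|g_t'\|_{g_t,2}^2=V^{2/p}\Big(\frac4n\Big(\frac{V'}{V}\Big)^2+\|\bar g_t'\|_{\bar g_t,2}^2\Big).
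\]
This has the form \eqref{eq:warped}, with $X$ the manifold of unit-volume metrics. By Lemma \ref{lem:cone}, the distance from $g_0$ to $g_1$ defined by the speed $N_p$ is $\frac{2p}{\sqrt n}\rho_p(V_0,V_1,\vartheta)$, for a number $\vartheta$ that does not depend on $p$. H\"older's inequality gives $\|g_t'\|_{g_t,1}\le N_1$ and, as $q\ge2$, $\|g_t'\|_{g_t,q}\ge N_q$. Thus
\[
 T\le\rho_1(V_0,V_1,\vartheta),\qquad R\ge\rho_q(V_0,V_1,\vartheta).
\]
The function $\rho_1(V_0,V_1,\cdot)$ is strictly increasing on $[0,\pi]$, so the first inequality forces $\vartheta\ge\omega$. The second then gives $R\ge\rho_q(V_0,V_1,\omega)$, as required.

\smallskip
\emph{Attainment.} Let $n\ge2$. Using a measurable $g$-orthonormal frame, we can prescribe $(v_0,v_1,\alpha)$ to be any step function on $M$. Fix $V_0$, $V_1$ and $T\in[\Delta,S]$. Each of the following choices realizes these three numbers.
\begin{enumerate}
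\item Take $(T+V_0-V_1,\,T-V_0+V_1,\,q\pi)$ on a set of measure $1/2$, and $(S-T,\,S-T,\,0)$ elsewhere. This gives equality in \eqref{eq:upper}.
\item Take $(\frac{S+T}2,\frac{S-T}2,0)$ on a set of measure $\tau$, and $(\frac{S-T}2,\frac{S+T}2,0)$ elsewhere, where $(2\tau-1)T=V_0-V_1$. This gives equality in \eqref{eq:lower} for $q\le2$.
\item Take $(V_0,V_1,\omega)$ everywhere. This gives equality in \eqref{eq:lower} for $q\ge2$.
\end{enumerate}
The quantities $V_0,V_1,T,R^q$ are integrals against the nonatomic measure $\mu$. So we can combine two step functions in any proportion, and obtain every intermediate value of $R$. The last assertion holds because $\M$ is dense and all four quantities are continuous.
\end{proof}

\section{The common topology}\label{sec:topology}

\subsection{A convex model and a convergence criterion}

Define $\Phi(0):=0$ and
\[
 \Phi(a):=\frac{v(a)}{\tr_ga}\,a,\qquad a\in\M_x.
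\]
This is a diffeomorphism of $\M_x$, with inverse $b\mapsto(\tr_gb/v(b))^{2/n}b$, and it depends smoothly on $x$. Since $\tr_g\Phi(a)=v(a)$, it is a homeomorphism from $\Mb_x$ onto $\M_x\cup\{0\}$ with its Euclidean topology. Applied pointwise, $\Phi$ is thus a bijection from $\Mb$ onto the convex set
\[
 W:=\{h\in L^1(S^2T^*M)\mid h(x)\text{ is positive definite or zero for a.e. }x\},
\]
and $\Phi(\M)=\M$. We give $W$ the norm $\|h\|=\int_M|h|_g\,d\mu$.

The criterion \cite[Thm.~4.15]{Cl-top} requires a smooth limit and uniform convergence of the volume measures. The following one allows any limit, and involves only the total volume.

\begin{theorem}\label{thm:convergence}
For $g_k,g_0\in\Mb$ and $1\le p<\infty$, the following are equivalent:
\begin{enumerate}
\item $d_p(g_k,g_0)\to0$;
\item $\Phi(g_k)\to\Phi(g_0)$ in $L^1$;
\item $g_k\to g_0$ in measure on $\{g_0\ne0\}$, and $\Vol(M,g_k)\to\Vol(M,g_0)$.
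\end{enumerate}
In particular, $\Phi$ is a homeomorphism of pairs $(\Mb,\M)\to(W,\M)$.
\end{theorem}

\begin{proof}
Under (1) or (2), the total volumes converge, and every subsequence has a further subsequence converging almost everywhere in $\Mb_x$. This gives (3).

Assume (3). It suffices to prove (1) and (2) along a subsequence of any given subsequence, so we may assume that $g_k\to g_0$ almost everywhere on $\{g_0\ne0\}$. Then $(v(g_0)-v(g_k))_+\to0$ in $L^1$ by dominated convergence. As the total volumes converge, $v(g_k)\to v(g_0)$ in $L^1$. Along a further subsequence, this convergence holds almost everywhere and is dominated by an integrable function. Hence $g_k(x)\to g_0(x)$ in $\Mb_x$ for almost every $x$, including those where $g_0(x)=0$. Both $\delta_p(g_k,g_0)^p$ and $|\Phi(g_k)-\Phi(g_0)|_g$ are bounded by a constant times $v(g_k)+v(g_0)$, so dominated convergence gives (1) and (2).
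\end{proof}

We now apply Toru\'nczyk's characterization of Hilbert space \cite{Tor}. Let $Q$ be the Hilbert cube, and let $Y$ be a separable, completely metrizable absolute retract with a compatible metric. Then $Y$ is homeomorphic to $\ell^2$ if the following holds. For all maps $f_k:Q\to Y$, $k\ge1$, and every continuous $\epsilon:Y\to(0,1)$, there are maps $f_k':Q\to Y$ with $\dist(f_k',f_k)<\epsilon\circ f_k$ whose images form a discrete family.

\begin{lemma}\label{lem:hilbert}
The space $W$ is homeomorphic to $\ell^2$.
\end{lemma}

\begin{proof}
It is separable, completely metrizable by Theorem \ref{thm:convergence}, and an absolute retract by convexity and Dugundji's theorem. Given $f_k$ and $\epsilon$, put $\epsilon_k:=\min_Q\epsilon\circ f_k$. Compact subsets of $L^1$ are uniformly integrable. So we can inductively choose $A_k\subset M$, with $0<\mu(A_k)<1/k$, such that $\|\chi(A_k)h\|<\epsilon_k/2$ for all $h\in f_k(Q)\cup\bigcup_{j<k}f_j'(Q)$, and set
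\[
 f_k'(z):=\chi(M\setminus A_k)f_k(z)+\frac{\epsilon(f_k(z))}{2}\,\frac{\chi(A_k)g}{\|\chi(A_k)g\|}.
\]
Then $\|f_k'-f_k\|<\epsilon\circ f_k$. The compact sets $f_k'(Q)$ are pairwise disjoint, because $\|\chi(A_k)f_k'(z)\|\ge\epsilon_k/2$.

Suppose that $f_k'(z_k)\to h\in W$ along a sequence of indices $k\to\infty$. Then $\epsilon(f_k(z_k))=2\|\chi(A_k)f_k'(z_k)\|\to0$. So $f_k(z_k)\to h$ as well, and $\epsilon(h)=0$, which is impossible. The family is therefore locally finite, and hence discrete.
\end{proof}

\subsection{The position of the smooth metrics}

To locate $\M$ inside its completion, we use the following notion.

\begin{definition}\label{def:absorber}
Let $Y$ be homeomorphic to $\ell^2$. A set $X\subset Y$ is an \emph{absorber} if it has two properties.
\begin{enumerate}
\item $X$ is an $\Fsd$ set contained in a $\sigma$-compact subset of $Y$.
\item Let $K$ be compact and metrizable, $B\subset K$ closed, and $C\subset K$ an $\Fsd$ set. Let $f:K\to Y$ be continuous and injective on $B$, with $B\cap f^{-1}(X)=B\cap C$. Then $f$ is a uniform limit of embeddings $f':K\to Y$ with $f'|_B=f|_B$ and $(f')^{-1}(X)=C$.
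\end{enumerate}
\end{definition}

The next result is the known uniqueness theorem for absorbers; see \cite{DMM,DM}. Since definitions in the literature vary, we recall its proof for the one above.

\begin{proposition}\label{prop:unique}
If $X\subset Y$ and $X'\subset Y'$ are absorbers, then some homeomorphism $Y\to Y'$ maps $X$ onto $X'$.
\end{proposition}

\begin{proof}
We may take $Y=Y'=\ell^2$. Two standard facts are needed. First, given an open cover of $\ell^2$ and a compact set, any embedding of that set close enough to the inclusion extends to a homeomorphism that is close to the identity with respect to the cover \cite{AM}. Second, an infinite composition of homeomorphisms converges to a homeomorphism, provided that each factor is close to the identity with respect to a suitable cover determined by the earlier factors \cite{AB}.

Cover $X$ and $X'$ by compact sets $A_i$ and $A_i'$, $i\ge1$. Starting from $h_0=\mathrm{id}$ and $L_0=\emptyset$, we construct homeomorphisms $h_i$ and increasing compact sets $L_i\supset h_i(A_i)\cup A_i'$ such that $h_i(X)\cap L_i=X'\cap L_i$, and such that $h_{i+1}h_i^{-1}$ fixes $L_i$ pointwise.

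Apply property (2) of $X'$ to the inclusion of $K=L_i\cup h_i(A_{i+1})$, with $B=L_i$ and $C=K\cap h_i(X)$. Extend the resulting embedding to a homeomorphism $\varphi$. Next apply property (2) of $\varphi h_i(X)$ to the inclusion of $L_{i+1}:=\varphi(K)\cup A_{i+1}'$, with $B=\varphi(K)$ and $C=L_{i+1}\cap X'$. Extend this embedding to a homeomorphism $\psi$. Then $h_{i+1}:=\psi^{-1}\varphi h_i$ has the required properties. With $\varphi$ and $\psi$ close enough to the identity at each step, the $h_i$ converge to a homeomorphism. It agrees with $h_i$ on $h_i^{-1}(L_i)$ for every $i$, so it maps $X$ onto $X'$.
\end{proof}

We will verify property (2) by changing a metric near a single point. The new germ has to record both a point of $K$ and whether that point lies in $C$.

\begin{lemma}\label{lem:code}
Let $K$ be compact and metrizable, let $C\subset K$ be an $\Fsd$ set, and fix $x_0\in M$. There is a continuous map $z\mapsto u_z$ from $K$ to $C^0(M)$ such that:
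\begin{enumerate}
\item each $u_z$ is smooth on $M\setminus\{x_0\}$;
\item $u_z$ is smooth on $M$ if and only if $z\in C$;
\item the germ of $u_z$ at $x_0$ determines $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a chart around $x_0$, and let $\|\cdot\|_{C^r}$ be the maximum of the suprema of all partial derivatives of order at most $r$. Choose disjoint closed balls, indexed by $m\ge0$ and $j\ge1$, that miss $x_0$ and such that each neighborhood of $x_0$ contains all but finitely many of them. In each ball choose a bump function $\beta_{m,j}$ that equals a positive constant on a smaller ball and satisfies $\|\beta_{m,j}\|_{C^{m+j}}\le4^{-m-j}$.

Write $C=\bigcap_{m\ge1}\bigcup_jF_{m,j}$, where the closed sets $F_{m,j}$ increase with $j$. For $m\ge1$, choose a continuous function $t_{m,j}:K\to[0,1]$ whose zero set is $F_{m,j}$, and put
\[
 w_{m,j}(z)(x):=\beta_{m,j}(x)\,t^m\sin(x^1/t),\qquad t=t_{m,j}(z).
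\]
This is read as $0$ when $t=0$. It is continuous in $z$ with values in $C^0(M)$, and $\|w_{m,j}(z)\|_{C^m}\le2^{-m-j}$. Where $\beta_{m,j}$ is a positive constant, $\partial_1^{m+1}w_{m,j}$ oscillates with amplitude $\beta_{m,j}/t$. After multiplying $t_{m,j}$ by a small positive constant, we may therefore assume that
\begin{equation}\label{eq:blowup}
 \sup_x|\partial_1^{m+1}w_{m,j}(z)|\ge j\qquad\text{whenever }z\notin F_{m,j}.
\end{equation}
Finally, take a sequence of continuous functions $e_j:K\to[0,1]$ that separates points and in which every term occurs infinitely often. Define
\[
 u_z:=\sum_{j\ge1}e_j(z)\beta_{0,j}+\sum_{m,j\ge1}w_{m,j}(z).
\]
The series converge uniformly in $z$ and $x$, and are locally finite away from $x_0$. This gives continuity and (1). The germ at $x_0$ determines $e_j(z)$ for all large $j$, which gives (3).

The first sum is always smooth. If $z\in C$, then for each $r$ only finitely many $w_{m,j}(z)$ with $m<r$ are nonzero, and the remaining terms are summable in $C^r$. So $u_z$ is smooth. If $z\notin C$, there is an $m$ with $z\notin F_{m,j}$ for all $j$. By \eqref{eq:blowup}, $\partial_1^{m+1}u_z$ is then unbounded near $x_0$.
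\end{proof}

\begin{theorem}\label{thm:type}
For every $M$ and every $1\le p<\infty$, there are homeomorphisms of pairs
\[
 \big((\Mb,d_p),\M\big)\cong\big(L^2(S^2T^*M),\s\big)\cong\big(L^2(S^1),C^\infty(S^1)\big).
\]
\end{theorem}

\begin{proof}
The third pair is the second one for $M=S^1$. By Theorem \ref{thm:convergence}, Lemma \ref{lem:hilbert} and Proposition \ref{prop:unique}, it suffices to show that $X$ is an absorber in $Y$ when $(Y,X)$ is $(W,\M)$ or $(L^2(S^2T^*M),\s)$. In both cases $X$ is convex and dense in $Y$. We write $\|\cdot\|$ for the $L^1$ or $L^2$ norm, respectively.

Let $X_{m,k}$ be the set of tensor fields whose Sobolev $H^{m+n}$ norm is at most $k$. In the first case, require also that they be at least $k^{-1}g$. By Rellich's theorem these sets are compact in $C^0$, and hence in $Y$. Since $X=\bigcap_m\bigcup_kX_{m,k}$, property (1) of Definition \ref{def:absorber} holds.

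Now let $K,B,C,f$ be as in property (2), and let $\epsilon>0$. We first arrange that $f(K\setminus B)$ misses $f(B)$. For this step, identify $Y$ with $\ell^2$. The set $\R\cdot(f(K)-f(K))$ is $\sigma$-compact, so some vector $e$ lies outside it. If $B\neq\emptyset$, replace $f$ by $f+\eta\dist(\cdot,B)e$, with $\eta>0$ arbitrarily small.

Returning to the original norm and convex structure, put
\[
 \sigma(z):=\min\big\{\epsilon,\tfrac12\dist(f(z),f(B))\big\},
\]
with $\sigma=\epsilon$ if $B$ is empty. This function is continuous and vanishes exactly on $B$. The open sets $\{z\mid\|f(z)-h\|<\sigma(z)/2\}$, for $h\in X$, cover $K\setminus B$. A locally finite partition of unity yields a map $f_1:K\setminus B\to X$ that is continuous into $C^0$ and satisfies $\|f_1-f\|<\sigma/2$.

Take $u_z$ from Lemma \ref{lem:code}. Let $\phi_r:M\to[0,1]$ be a smooth cutoff, depending continuously on small $r>0$, that equals one near $x_0$ and is supported in the coordinate ball of radius $r$. Both $f_1(z)$ and $e^{u_z}g$ are continuous into $C^0$. So there is a continuous positive function $r(z)$ on $K\setminus B$ small enough that
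\[
 f'(z):=(1-\phi_{r(z)})f_1(z)+\phi_{r(z)}e^{u_z}g
\]
satisfies $\|f'(z)-f_1(z)\|<\sigma(z)/2$. Put $f':=f$ on $B$. Then $\|f'-f\|\le\sigma\le\epsilon$. Hence $f':K\to Y$ is continuous, and $f'(K\setminus B)$ misses $f(B)$.

For $z\notin B$, the field $f'(z)$ is continuous, is smooth away from $x_0$, and equals $e^{u_z}g$ near $x_0$. In the first case it is also positive definite. By Lemma \ref{lem:code}, it determines $z$, and it lies in $X$ exactly when $z\in C$. So $f'$ is an embedding with $(f')^{-1}(X)=C$.
\end{proof}

\section{The uniform structure}\label{sec:uniform}

\subsection{An embedding in a Lebesgue space}

The convex model $W$ describes only the topology. To approximate the distance by a norm, we represent each tensor by the square root of a Gaussian density. Using $n$ independent Gaussian vectors makes the constants independent of the dimension. Let $\Hi:=L^2((\R^n)^n)$.

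\begin{theorem}\label{thm:embed}
For $1\le p<\infty$, the space $(\Mb,d_p)$ has a bi-Lipschitz embedding $\Psi_p$ into $L^p(M;\Hi)$, with constants depending only on $p$. For $p=2$,
\[
 \sqrt{2/5}\;d(g_0,g_1)\le\|\Psi_2(g_0)-\Psi_2(g_1)\|\le\sqrt2\;d(g_0,g_1).
\]
\end{theorem}

\begin{proof}
Identify each $T_xM$ with $\R^n$ by a measurable $g$-orthonormal frame. For $a\in\M_x$, define a unit vector $G(a)\in\Hi$ by
\[
 G(a)(z_1,\dots,z_n):=\pi^{-n^2/4}\exp\Big(-\frac12\sum_j\hat a(z_j,z_j)\Big).
\]
Put $\Psi_p(a):=\frac{2p}{\sqrt n}v(a)^{1/p}G(a)$ and $\Psi_p(0):=0$, and apply this map pointwise. In the notation of \eqref{eq:delta}, a Gaussian integral gives
\[
 \Gamma:=\langle G(a_0),G(a_1)\rangle=\det\Big(\frac{\hat a_0+\hat a_1}{2}\Big)^{-n/2}=\prod_j\cosh(\nu_j/2)^{-n/2}.
\]
Write $\phi=\alpha/2$. From $1+\nu^2/8\le\cosh(\nu/2)\le e^{\nu^2/8}$ and Bernoulli's inequality, we get $1+\phi^2\le\Gamma^{-1}\le e^{\phi^2}$ for $n\ge2$. This also holds for $n=1$, where $\phi=0$. Thus
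\begin{equation}\label{eq:kernel}
 \frac{\phi^2}{1+\phi^2}\le1-\Gamma\le1-e^{-\phi^2}.
\end{equation}
With $r_i=v(a_i)^{1/p}$, the two expressions to compare are
\begin{align*}
 \tfrac{n}{4p^2}\|\Psi_p(a_0)-\Psi_p(a_1)\|^2&=(r_0-r_1)^2+2r_0r_1(1-\Gamma),\\
 \tfrac{n}{4p^2}\,\delta_p(a_0,a_1)^2&=(r_0-r_1)^2+2r_0r_1\big(1-\cos\min(\alpha/p,\pi)\big).
\end{align*}
The last factor on each line is comparable to $\min(\alpha^2,1)$, with constants depending only on $p$. The first claim now follows from \eqref{eq:formula}.

For $p=2$, put $c:=1-\cos\min(\phi,\pi)$. Since $c\le\min(\phi^2/2,2)$, we have $\phi^2/(1+\phi^2)\ge2c/5$. Also $1-e^{-\phi^2}\le2c$. This is clear for $\phi\ge\pi/3$, and for smaller $\phi$ it follows from
\[
 1-e^{-\phi^2}\le\phi^2-\phi^4/2+\phi^6/6\le\phi^2-\phi^4/12\le2c.
\]
So \eqref{eq:kernel} gives $2c/5\le1-\Gamma\le2c$, which proves the second claim.
\end{proof}

\subsection{Dependence on the exponent}

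By Theorem \ref{thm:pq}, the identity map is a uniform homeomorphism between the different metrics $d_p$ on every bounded set. The embedding lets us use the nonlinear theory of Banach spaces to show that no map does substantially better.

\begin{theorem}\label{thm:nonuniform}
Let $1\le p<q<\infty$.
\begin{enumerate}
\item The spaces $(\Mb,d_p)$ and $(\Mb,d_q)$ are not uniformly homeomorphic.
\item No nonempty open subset of one is bi-Lipschitz equivalent to an open subset of the other.
\item Let $U\subset\Mb$ be nonempty and open. If $f:(U,\TM)\to(\Mb,d)$ is injective and $\beta$-H\"older, with uniformly continuous inverse, then $\beta\le1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $g_0\in\Mb$ and a set $A$ of positive measure, the map
\begin{equation}\label{eq:orthant}
 u\mapsto\chi(M\setminus A)g_0+\chi(A)u^{2p/n}g
\end{equation}
sends the nonnegative functions in $L^p(A)$ into $(\Mb,d_p)$, and multiplies distances by $2p/\sqrt n$. If $g_0$ lies in an open set $U$ and $A$ is small, then all $u$ of small norm are sent into $U$. Any finite subset of $L^p(A)\cong L^p[0,1]$ can be translated into the nonnegative functions. So $(\Mb,d_p)$ contains similar copies of it at every scale, and every nonempty open set contains a small copy. The same holds for $q$.

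Both spaces are length spaces, so a uniform homeomorphism between them is bi-Lipschitz for large distances. Suppose that (1) or (2) fails. By Theorem \ref{thm:embed}, the finite subsets of $L^p$ then embed in $L^q(M;\Hi)$ with uniformly bounded distortion, and those of $L^q$ embed likewise in $L^p(M;\Hi)$.

We use the following consequence of the differentiation theorem for Lipschitz maps \cite[Ch.~7]{BL}. If the finite subsets of a separable Banach space $E$ embed with uniformly bounded distortion in a superreflexive space $F$, then $E$ embeds isomorphically in an ultrapower of $F$. In particular, $E$ inherits the type and cotype of $F$. If $p<2$, it follows that $L^p$ has type $\min(q,2)>p$. If $p\ge2$, it follows that $L^q$ has cotype $p<q$. Both conclusions are false, which proves (1) and (2).

For (3), use \eqref{eq:orthant} with $p=1$, and divide $A$ into $N$ sets of equal measure. Small multiples of the indicator functions of their unions give a copy of $\{0,1\}^N$ in $(U,\TM)$. Its diagonals have length $r$ and its edges have length $r/N$, where $r>0$ is independent of $N$. For any map of this cube into Hilbert space, the sum of the squared diagonals is at most the sum of the squared edges \cite{Enflo}. Applying this to $\Psi_2\circ f$, we find a diagonal whose image under $f$ has length at most a constant times $N^{1/2-\beta}$. If $\beta>1/2$, this contradicts the uniform continuity of $f^{-1}$.
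\end{proof}

Theorems \ref{thm:type} and \ref{thm:embed} suggest a common strengthening that we have not been able to prove or disprove: is $(\Mb,d)$ bi-Lipschitz homeomorphic to Hilbert space? For $n=1$, the space is the positive cone of $L^2$. The question is then related to the Lipschitz equivalence of balls and spheres, on which there has been recent progress \cite{Ball}. For $n\ge2$, one must also deal with the singular vertex of the cones $\Mb_x$.

\end{document}
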